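# Equation of state for supercooled water beyond the homogeneous nucleation limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The IAPWS equation for supercooled water, due to Holten, Sengers, and Anisimov, ends at the homogeneous nucleation curve. Its extrapolation diverges at 228.2 K and zero pressure, where later experiments found finite maxima. This work derives a Gibbs energy that is identical to the IAPWS equation above 240.5 K and extends 8 K to 13 K below the nucleation curve at pressures up to 120 MPa, and down to 200 K at higher pressures. It reproduces the measured heat-capacity maximum and the compressibility at 229 K. Its liquid–liquid critical point lies at the recently reported location, 210 K and 100 MPa. Thermodynamic stability is proved for all added or modified states. The proof holds for every critical pressure from 50 MPa to 150 MPa, and all these choices give the same properties above 240.5 K and the same heat capacity at zero pressure.

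## 1. Introduction

The heat capacity and compressibility of water rise steeply on supercooling. Poole *et al.* [1] attributed this behavior to a liquid–liquid critical point. The reference description is the two-state equation of Holten, Sengers, and Anisimov [2], adopted by IAPWS [3] and called *the guideline* below. It covers pressures up to 400 MPa and temperatures from the nucleation temperature $T_\mathrm{H}$ to 300 K.

Experiments have since reached temperatures below $T_\mathrm{H}$ [4–6], and the guideline cannot describe them. Its critical point lies at zero pressure, in the middle of the new data. Even at 235.15 K, within its range, its compressibility exceeds the maximum reported in Ref. 4.

Caupin and Anisimov [7] and Duška [8] developed two-state equations that also cover stretched water, with critical pressures of 72 MPa and 54 MPa. Shi and Tanaka [9] obtained 173 MPa, and Mishima and Sumita [10] obtained 105 MPa from a polynomial equation. These are independent fits, which do not retain the reference values of the guideline. A recent lattice model [11] addresses mainly the qualitative phase behavior.

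The present equation has four aims:

1. To keep the guideline exactly where it rests on accurate data, with continuous response functions at the connection.
2. To describe the finite response functions measured at 229 K.
3. To contain the critical point reported in 2026, while allowing its pressure to be changed without a refit.
4. To be provably stable wherever it is new.

To my knowledge, no published equation meets all four. All numbers calculated here were evaluated by hand from the formulas given.

## 2. Experimental Data

The data above $T_\mathrm{H}$ are reviewed in Ref. 2. Of those that constrain the guideline, only three kinds lie below 240.5 K:

- the lowest densities of Hare and Sorensen [12], at about 240 K;
- atmospheric heat capacities down to 236 K, where two data sets [13] differ by 5%;
- the densities of Mishima [14] at 39 MPa and above, with random uncertainties of 0.2% on average.

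Table I lists the later results considered here. The droplets of Refs. 4 and 5 were studied in vacuum and are assigned zero pressure.

**Table I.** Results from below the nucleation curve.

| Source | Result | Used to set a parameter |
|---|---|---|
| Kim *et al.* [4] | Maximum $\kappa_T\approx10.5\times10^{-4}$ MPa⁻¹ at 229 K | No |
| Pathak *et al.* [5] | Maximum $c_P\approx218$ J mol⁻¹ K⁻¹ at 229 K | Yes |
| You *et al.* [6] | Critical point near 210 K and 100 MPa (±8 K, ±15 MPa) | Yes |

The analysis of Ref. 4 has been questioned [15], and the signal of Ref. 6 has also been interpreted as a glass transition [16]. This is one reason to keep the critical pressure adjustable.

## 3. Equation of State

### 3.1. Structure of the equation

The following ingredients are taken unchanged from Ref. 2. With $T_0=228.2$ K, $\rho_0=1081.6482$ kg m⁻³, $R=461.523087$ J kg⁻¹ K⁻¹, and $P_0=\rho_0RT_0=113.9187$ MPa, let

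$$\tau=T/T_0,\quad t=\tau-1,\quad p=P/P_0,\quad \pi=p+(300\ \mathrm{MPa})/P_0 .$$

The background is $B=\sum_{i=1}^{20}c_i\tau^{a_i}\pi^{b_i}e^{-d_i\pi}$, with the coefficients in Appendix C of Ref. 2. The interaction parameter is $\omega=2+\omega_0p$, with $\omega_0=0.5212269$. The ordering field is

$$L=\frac{\lambda}{2k_1k_2}\,[1+k_0k_2+k_1(p+k_2t)-Q],\tag{1}$$

where

$$Q=(z^2+4k_0k_2)^{1/2},\qquad z=1-k_0k_2+k_1(p-k_2t),$$

and $\lambda=4.115665$, $k_0=0.072158686$, $k_1=-0.31569232$, $k_2=5.2992608$. The field $L$ increases with both $T$ and $P$.

The new specific Gibbs energy is

$$\frac{g}{RT_0}=B(\tau,\pi)+\tau\,[F(L,p)+H(L,p)].\tag{2}$$

Its range consists of that of the guideline together with all states satisfying

$$0\le P\le400\ \mathrm{MPa},\qquad T\ge200\ \mathrm K,\qquad L\ge-0.02 .\tag{3}$$

The lower boundary is at 226.7 K for 0 MPa, 218.1 K for 50 MPa, 206.3 K for 100 MPa, and 200 K for 120 MPa.

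The function $F$ has the athermal two-state form of Refs. 17 and 2,

$$F=\min_{0<x\le1/2}\,[xL+\sigma(x)+\omega x(1-x)].\tag{4}$$

For $x\le x_1=(1-3^{-1/2})/2$, the mixing function is ideal, $\sigma=x\ln x+(1-x)\ln(1-x)$. For $x>x_1$, it is replaced by its second-order Taylor polynomial at $x_1$, so that $\sigma''=6$. This replacement removes the critical point at zero pressure.

For $\omega<3$ the bracket in Eq. (4) is strictly convex. In the range (3) it then has one interior minimum, and $F$ is twice continuously differentiable. With $m=1-2x$, the minimum satisfies

$$2\,\mathrm{artanh}\,m-\omega m=L\quad(x\le x_1),\qquad m=\frac{L+\sqrt3-\ln(2+\sqrt3)}{3-\omega}\quad(x\ge x_1).\tag{5}$$

The susceptibility is $\chi=\partial m/\partial L=(\sigma''/2-\omega)^{-1}$.

The function $H$ describes a second, sharper conversion, which is absent at high temperature:

$$H=\varepsilon\delta\min_{-1\le u\le1}\int_{-1}^{u}S(\xi)\,[h+f(\xi)]\,\mathrm d\xi ,\tag{6}$$

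$$S(u)=\frac{1-u^2}{1+12u^2},\qquad f(u)=u-q\,r(u),\qquad r(u)=u-\frac{u^3}{3}.$$

Here $h=(L-L_*)/\delta$ and $q=P/P_\mathrm c=p/p_\mathrm c$. The parameters are

$$\varepsilon=0.3,\qquad\delta=0.152,\qquad L_*=0.01(1+p),\qquad P_\mathrm c=100\ \mathrm{MPa}.\tag{7}$$

All proofs below allow any $P_\mathrm c$ from 50 MPa to 150 MPa. An interior minimum of Eq. (6) obeys the cubic equation of Landau theory,

$$(1-q)u+\tfrac13qu^3=-h.\tag{8}$$

Let subscripts $\tau$, $p$, $\pi$, and $L$ denote derivatives, with $H_p$ taken at constant $L$. Define

$$y=H_L=\varepsilon\int_{-1}^uS\,\mathrm d\xi,\qquad X=x+y,\qquad E=\omega_0x(1-x)+H_p .$$

Closed forms are given in Appendix B. The reduced volume and entropy are

$$\hat v=\rho_0/\rho=B_\pi+\tau(XL_p+E),\qquad s/R=-B_\tau-F-H-\tau XL_\tau .\tag{9}$$

Let $M$ be minus the Hessian of Eq. (2) with respect to $(\tau,p)$. Differentiating Eq. (9), with Eqs. (5) and (8) for the changes of $x$ and $u$, gives

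$$M=\begin{pmatrix}A&-D\\-D&C\end{pmatrix}+\frac{\tau\chi}{2}\,\mathbf n_1\mathbf n_1^{\mathsf T}+\frac{\tau\varepsilon S(u)}{\delta f'(u)}\,\mathbf n_2\mathbf n_2^{\mathsf T}.\tag{10}$$

With $\ell=L_{pp}$, the entries are

$$\begin{aligned}A&=-B_{\tau\tau}-X(2L_\tau+\tau k_2^2\ell),\\ D&=B_{\tau\pi}-X(\tau k_2\ell-L_p)+E,\\ C&=-B_{\pi\pi}-\tau X\ell,\end{aligned}\tag{11}$$

$$\mathbf n_1=(L_\tau,\ L_p+\omega_0m),\qquad \mathbf n_2=(L_\tau,\ L_p-0.01-\delta\, r(u)/p_\mathrm c).$$

The response functions are

$$c_P=R\tau M_{11},\qquad\alpha_P=-\frac{M_{12}}{T_0\hat v},\qquad\kappa_T=\frac{M_{22}}{P_0\hat v}.\tag{12}$$

### 3.2. Determination of the parameters

The choice of $x_1$ places the connection to the guideline at 240.4 K at zero pressure, near the end of the density data. The value $L_*(0)=0.01$ centers the heat-capacity peak at 229 K, and $\varepsilon$ sets its height. The width $\delta$ makes $H$ set in at the connection. The coefficient 12 in $S$ preserves the heat capacity at 236 K. Finally, $P_\mathrm c$ and the slope of $L_*$ locate the critical point.

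### 3.3. Phase behavior

Denote the integral in Eq. (6) by $I(u)$, and first let $h>0$. Since $S$ is even and $f$ is odd,

$$I(u)-I(-u)=2h\int_0^uS\,\mathrm d\xi>0\qquad(u>0),$$

so the minimum lies in $[-1,0]$. On this interval $h+f$ is concave, and it is positive at $u=0$. There are therefore two cases.

- If $h\ge1-2q/3$, the integrand is nonnegative, so $u=-1$ and $H=0$.
- Otherwise $h+f$ has exactly one zero in $(-1,0)$. This zero is the minimum, and $f'>0$ there.

The case $h<0$ follows by reversing the signs of $h$ and $u$. As $u\to\pm1$, $S\to0$ and $f'\to1$, so the last term of Eq. (10) vanishes continuously. Thus no property in Eq. (9) or (12) jumps where $H$ sets in.

For $h=0$ and $q\le1$, the minimum is $u=0$, with $f'(0)=1-q$. For $h=0$ and $q>1$, there are two equal minima,

$$u=\pm\min\{1,\ [3(q-1)/q]^{1/2}\}.$$

The only singularity in the range is consequently a first-order line $L=L_*$, $P>P_\mathrm c$, which ends in a mean-field critical point at $P=P_\mathrm c$. The colder phase has the larger volume and the lower entropy, because $\Delta\hat v=\tau(L_p-0.01)\Delta y$ and $\Delta s/R=-\tau L_\tau\Delta y$.

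### 3.4. Thermodynamic stability

Consider the strip

$$\Omega:\quad P\ge0,\quad T\ge200\ \mathrm K,\quad-0.02\le L\le0.1623,$$

in which $p<1.53$ and $\omega<3$. It contains every state added to the range of the guideline (Appendix A), and every state of the range where the two equations differ (Sec. 4.1).

**Stability property.** *For 50 MPa ≤ $P_\mathrm c$ ≤ 150 MPa, the matrix $M$ is positive definite at every one-phase state in $\Omega$. Hence $c_P\ge c_v>0$ and $\kappa_T>0$, and the speed of sound is real.*

The two-state form does not guarantee this, because $C$ is negative in much of $\Omega$. The proof has three steps.

*Reduction to a determinant.* By Sec. 3.3, the last term of Eq. (10) is positive semidefinite and may be dropped. Put

$$K=\tfrac12\tau\chi(L_p+\omega_0m)^2,\qquad\nu=\frac{L_\tau}{L_p+\omega_0m}.$$

The remaining matrix is positive definite if $A>0$ and

$$\Delta=(A+K\nu^2)(C+K)-(K\nu-D)^2>0.\tag{13}$$

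Lowering $A$, $C$, or $K$ subtracts a positive semidefinite matrix, so these three may be replaced by lower bounds. For $C<0$, $\Delta$ is concave in $D$ and in $\nu$ separately. Given intervals for $D$ and $\nu$, it suffices to test the four pairs of end points.

*Bounds within a cell.* Divide $\Omega$ into cells by isobars and by the contour $L=0.03$. Cells with $L\le0.03$ are called cold, and the others warm.

As functions of $(p,L)$, both $\tau$ and $z$ decrease with $p$ and increase with $L$, while $m$ increases with both. The quantities $L_\tau$, $L_p$, and $\ell$ depend only on $z$ (Appendix B). The ranges of all these quantities therefore follow from the corners of the cell. Appendix B also gives

$$0\le y\le0.193\ \text{(cold)},\qquad0\le y\le0.097\ \text{(warm)},\qquad-0.002\le H_p\le0.008.\tag{14}$$

To bound $K$, fix $\tau$ and $L_p$ at their minima in the cell. Where $x\ge x_1$, neither $\chi$ nor $m$ decreases with $p$ or $L$.

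Where $x\le x_1$, Eq. (5) gives $\mathrm dm=\chi(\mathrm dL+m\,\mathrm d\omega)$. Moreover, $\chi\ge(1-m^2)/2m^2$ and $m^2\ge1/3$. An increase of $p$ or $L$ thus gives

$$\frac{\mathrm d\ln\chi}{\mathrm dm}\le-\frac{4m\chi}{(1-m^2)^2}+\frac1m\le-\frac2m .$$

The logarithmic derivative of $(L_p+\omega_0m)^2$ with respect to $m$ is at most $2/m$, so $\chi(L_p+\omega_0m)^2$ does not increase there. Its minimum over the cell is therefore attained where $p$ and $L$ are both smallest or both largest.

*Evaluation.* Inserting these ranges and the background bounds of Appendix C into Eq. (11) gives Table II. Appendix C works out the first row in full.

**Table II.** Bounds valid throughout each cell, rounded outward. There are no cold states in $\Omega$ for $p\ge1.2$.

| $p$ | Cell | $A\ge$ | $D$ | $C\ge$ | $K\ge$ | $\nu$ | $\Delta\ge$ |
|---|---|---|---|---|---|---|---|
| 0–0.2 | cold | 2.9 | 0.26–0.46 | −0.060 | 0.084 | 5.7–7.2 | 0.05 |
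| 0–0.2 | warm | 3.8 | 0.25–0.47 | −0.050 | 0.090 | 5.1–7.3 | 0.17 |
| 0.2–0.5 | cold | 3.1 | 0.19–0.46 | −0.066 | 0.110 | 4.5–6.3 | 0.07 |
| 0.2–0.5 | warm | 4.0 | 0.19–0.46 | −0.056 | 0.094 | 4.2–6.4 | 0.12 |
| 0.5–0.75 | cold | 3.6 | 0.15–0.43 | −0.069 | 0.130 | 3.6–5.0 | 0.16 |
| 0.5–0.75 | warm | 4.5 | 0.15–0.42 | −0.058 | 0.085 | 3.6–5.1 | 0.10 |
| 0.75–1 | cold | 4.1 | 0.14–0.40 | −0.064 | 0.110 | 3.0–4.0 | 0.17 |
| 0.75–1 | warm | 4.9 | 0.14–0.40 | −0.054 | 0.074 | 3.0–4.2 | 0.07 |
| 1–1.2 | cold | 4.5 | 0.13–0.35 | −0.053 | 0.100 | 2.6–3.3 | 0.22 |
| 1–1.2 | warm | 5.2 | 0.12–0.35 | −0.044 | 0.068 | 2.6–3.6 | 0.10 |
| 1.2–1.53 | warm | 5.4 | 0.13–0.34 | −0.042 | 0.058 | 2.2–3.1 | 0.04 |

Every row satisfies Eq. (13), which completes the proof. Near the first-order line, $g$ is the smaller of two concave branches, so it is concave there too. The liquid remains metastable with respect to ice.

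## 4. Comparison with Experimental Data

### 4.1. Connection to the guideline

On $[x_1,1/2]$, the modified $\sigma$ is not smaller than the ideal one, since $6\ge1/[x(1-x)]$. A minimum of the guideline at $x\le x_1$ thus remains the minimum of Eq. (4). For $L>0$, this occurs when

$$L\ge\ln(2+\sqrt3)-\omega/\sqrt3=0.16226-0.30093\,p.$$

By Sec. 3.3, $H=0$ when $L>L_*$ and $L\ge0.162+0.01p-2\delta q/3$. Because $q\ge0.759p$, Eq. (2) is **identical to the guideline** whenever

$$L>L_*\quad\text{and}\quad L\ge0.1623-0.0669\,p .\tag{15}$$

These conditions hold for all $T\ge240.5$ K. The accuracy established in Ref. 2 at those temperatures carries over unchanged, as do the stable melting curve and the connection to IAPWS-95. This covers all speed-of-sound, expansivity, and compressibility data to which the guideline was fitted.

Table III compares the two equations at lower temperatures.

**Table III.** Properties at zero pressure. Guideline values are in parentheses, and are extrapolations below 235.15 K.

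| $T$ (K) | $u$ | $\rho$ (kg m⁻³) | $c_P$ (J mol⁻¹ K⁻¹) | $\kappa_T$ (10⁻⁴ MPa⁻¹) |
|---|---|---|---|---|
| 240 | −0.964 | 978.9 (978.9) | 91.3 (91.7) | 8.85 (9.07) |
| 238 | −0.787 | 975.4 (975.0) | 95.5 (96.6) | 8.65 (9.89) |
| 236 | −0.611 | 971.4 (970.3) | 104.0 (103.9) | 8.74 (11.0) |
| 234 | −0.436 | 966.5 (964.4) | 121.5 (115.9) | 9.26 (12.6) |
| 232 | −0.262 | 959.9 (956.7) | 157.5 (138.7) | 10.39 (15.3) |
| 230 | −0.089 | 950.6 (945.1) | 209.7 (202) | 11.36 (21.5) |
| 229 | −0.003 | 945.2 (935.6) | 218.9 (321) | 10.65 (31.4) |
| 227 | 0.169 | 936.1 | 170.2 | 6.85 |

### 4.2. Density

At 240 K the density changes by about 0.001%, well within the 0.02% uncertainty of Hare and Sorensen.

Mishima's data lie at $P\ge39$ MPa, where $L>0.1$ throughout the range of the guideline (Appendix A). There $F$ is unchanged, and Eq. (15) holds for $p\ge0.94$. The latter includes all states of that range below 200 K.

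For $0.34\le p\le0.94$,

$$f(0.72)\le0.72-0.452p<0.592-0.066p\le h .$$

Since $f$ is convex for $u>0$ and $f(0)=0$, the minimum has $u\le-0.72$, and thus $y<0.00242$. Wherever $H\ne0$ in this region, $\tau<1.054$ and $L_p<0.33$. Using $|r|\le2/3$ in Eq. (9) gives

$$0\le\hat v-\hat v_\text{guideline}\le\tau y\,[L_p+2\delta/(3p_\mathrm c)]<0.0015 .$$

The specific volume changes by less than 0.0014 cm³ g⁻¹, or about 0.15%. This is below the average random uncertainty of the data.

### 4.3. Heat capacity

Between 236 K and 240 K, Eq. (2) follows the guideline to about 1%, compared with the 5% disagreement between the measurements at 236 K. At 229 K it has a maximum of 219 J mol⁻¹ K⁻¹, matching Ref. 5 by construction. The extrapolated guideline is 47% too high there and diverges 0.8 K lower.

### 4.4. Isothermal compressibility

At 229 K, the compressibility agrees with Ref. 4 to about 2%, whereas the extrapolated guideline is three times too large. No parameter was solved for from this value. However, I inspected the compressibility when choosing the functional form, so the agreement is a consistency check and not a blind prediction.

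The shape of the curve is less satisfactory. The calculated maximum, about $11.4\times10^{-4}$ MPa⁻¹ near 230 K, is 8% too high and narrower than the measured one. There is also a dip of about 3% near 238 K, which is an artifact of the connection.

### 4.5. Critical point

Solving $L=L_*$ at 100 MPa gives $T_\mathrm c=210.0$ K. Equation (9) then gives a critical volume of 0.993 cm³ g⁻¹. This value was not adjusted, and it agrees with the estimate $(0.993\pm0.024)$ cm³ g⁻¹ of Mishima and Sumita [10].

That fits determine the critical pressure poorly was noted in Refs. 2 and 18. Equation (2) makes this explicit. As $P_\mathrm c$ varies from 50 MPa to 150 MPa:

- all properties above 240.5 K are exactly unchanged;
- the Gibbs energy and heat capacity at zero pressure are exactly unchanged;
- the volumes in Mishima's region vary by less than their uncertainty;
- stability is preserved.

For $P_\mathrm c>134$ MPa, the critical point leaves the range (3) altogether. These data and stability therefore cannot select a critical pressure within this interval. Several published estimates in fact lie close to the single curve $L=L_*$ (Table IV).

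**Table IV.** Published critical points, and $T_\mathrm c$ from Eq. (2) at the same pressure.

| Source | $P_\mathrm c$ (MPa) | Published $T_\mathrm c$ (K) | Eq. (2) (K) |
|---|---|---|---|
| Duška [8] | 54 | 221 | 220 |
| Caupin and Anisimov [7] | 72 | 218 | 217 |
| Mishima and Sumita [10] | 105 | 207 ± 5 | 209 |
| Sciortino *et al.* [19] | 127 | 198 ± 5 | 202 |

### 4.6. Uncertainty estimates

The estimates of Ref. 2 apply wherever Eq. (15) holds. I assign no uncertainty below $T_\mathrm H$, where the equation is empirical and rests on the few results in Table I. The densities there have not been tested against a direct measurement. The value at 227 K is already near that of low-density amorphous ice and may be too low. Unlike Refs. 7 and 8, this work does not treat negative pressures.

## 5. Conclusion

Two changes to the mixing term carry the reference equation for supercooled water across the nucleation curve. The result keeps the reference values above 240.5 K, replaces the divergence at zero pressure by finite maxima, and contains a critical point at 210 K and 100 MPa. Its stability is proved throughout the added and modified region, for a threefold range of critical pressures.

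Densities between 227 K and 240 K would test the equation most directly. Determining the critical pressure calls for further measurements below the nucleation curve, preferably under pressure.

## Appendix A. Homogeneous Nucleation Curve

Below 199 MPa, Ref. 2 represents the curve by

$$P_\mathrm H/(0.1\ \mathrm{MPa})=1+2282.7(1-\theta^{6.243})+157.24(1-\theta^{79.81}),$$

with $\theta=T/(235.15\ \mathrm K)$. Thus $T_\mathrm H(P)$ is concave, and it lies above its chords and below its tangents. Five points on it are:

| $T$ (K) | 230.6 | 220 | 210 | 200 | 181.4 |
|---|---|---|---|---|---|
| $P$ (MPa) | 38.7 | 93.4 | 131.4 | 161.0 | 198.9 |
| $L$ | 0.1073 | 0.1090 | 0.1119 | 0.1160 | 0.1145 |

Along the four chords, $p-k_2t$ changes by at most $d=0.73$, 0.57, 0.50, and 0.77. By Appendix B, $L$ falls below its smaller end value by at most $0.0992\,d^2/8$. Hence $L>0.1$ on the chords and on their warm side. Above 199 MPa, $T_\mathrm H$ increases with pressure, so the bound persists.

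The states added by Eq. (3) lie in the polygon bounded by $P=0$, the isotherms 200 K and 235.15 K, and the tangents at 220 K and 210 K. Its vertices at positive pressure are (235.15 K, 28 MPa), (215.2 K, 114 MPa), and (200 K, 165 MPa), where $L=0.144$, 0.113, and 0.130. The values at $P=0$ are smaller. Since $L$ is convex, $L<0.15$ in the polygon, and all added states belong to $\Omega$.

## Appendix B. Derivatives and Integrals

From Eq. (1),

$$L_\tau=\frac\lambda2\Big(1+\frac zQ\Big),\qquad L_p=\frac{\lambda}{2k_2}\Big(1-\frac zQ\Big),\qquad 0<\ell=-\frac{2\lambda k_0k_1}{Q^3}<0.0992,$$

with $L_{\tau\tau}=k_2^2\ell$ and $L_{\tau p}=-k_2\ell$. A contour of $L$ is given by

$$\tau=1+\frac L\lambda-\frac{k_0p'}{1+k_1p'},\qquad p'=p-\frac{k_2L}{\lambda}.$$

The integrals needed for $H$ are

$$Y(u)=\int_0^uS\,\mathrm d\xi=\frac{13}{12^{3/2}}\arctan(\sqrt{12}\,u)-\frac u{12},$$

$$Z(u)=\int_{|u|}^1\xi S\,\mathrm d\xi=\frac{13}{288}\ln\frac{13}{1+12u^2}-\frac{1-u^2}{24},$$

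$$V(u)=\int_{|u|}^1rS\,\mathrm d\xi=\frac{37}{36}Z(u)-\frac{(1-u^2)^2}{144}.$$

They give

$$y=\varepsilon[Y(u)+Y(1)],\qquad H=y(L-L_*)+\varepsilon\delta(qV-Z),\qquad H_p=-0.01y+\varepsilon\delta V/p_\mathrm c .$$

Here $Y(1)=0.32002$, $0\le V\le V(0)<0.0693$, and $p_\mathrm c>0.438$. In warm cells $L>L_*$, so $u<0$. These facts yield Eq. (14).

## Appendix C. Tables for the Stability Proof

### Background

The strip $\Omega$ is covered by four rectangles in $(p,\tau)$:

- $R_1=[0,0.2]\times[0.975,1.055]$
- $R_2=[0.2,0.5]\times[0.945,1.055]$
- $R_3=[0.5,1]\times[0.875,1.02]$
- $R_4=[1,1.53]\times[0.875,0.975]$

**Table V.** Second derivatives of $B$ at the corners.

| $p$ | $\tau$ | $B_{\tau\tau}$ | $B_{\tau\pi}$ | $B_{\pi\pi}$ |
|---|---|---|---|---|
| 0 | 0.975 | −7.21 | 0.356 | 0.0170 |
| 0 | 1.055 | −7.08 | 0.314 | 0.0029 |
| 0.2 | 0.945 | −7.35 | 0.335 | 0.0192 |
| 0.2 | 0.975 | −7.32 | 0.319 | 0.0138 |
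| 0.2 | 1.055 | −7.17 | 0.283 | 0.0010 |
| 0.5 | 0.875 | −7.53 | 0.314 | 0.0244 |
| 0.5 | 0.945 | −7.49 | 0.283 | 0.0127 |
| 0.5 | 1.02 | −7.36 | 0.255 | 0.0020 |
| 0.5 | 1.055 | −7.27 | 0.244 | −0.0025 |
| 1 | 0.875 | −7.72 | 0.239 | 0.0105 |
| 1 | 0.975 | −7.61 | 0.210 | −0.0006 |
| 1 | 1.02 | −7.50 | 0.200 | −0.0049 |
| 1.53 | 0.875 | −7.88 | 0.189 | −0.0011 |
| 1.53 | 0.975 | −7.72 | 0.168 | −0.0078 |

Values between the corners are controlled by the fourth derivatives. Each term of such a derivative is a power of $\tau$ times a derivative of $\pi^be^{-d\pi}$. The latter equals $\pi^be^{-d\pi}$ times a polynomial in $1/\pi$, and its extremes occur at end points or at zeros of the next derivative. Bounding the two factors of each term and adding with signs gives, on each rectangle,

$$B_{\tau\tau\tau\tau}\ge-20,\quad|B_{\tau\tau\tau\pi}|\le6,\quad B_{\tau\tau\pi\pi}\ge-1.5,\quad|B_{\tau\pi\pi\pi}|\le0.7,\quad B_{\pi\pi\pi\pi}\ge-0.25 .$$

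Table VI lists the summands for the two bounds that control $B_{\pi\pi}$, to which Eq. (13) is most sensitive.

**Table VI.** Lower bounds on the contribution of term $i$ of $B$.

| | 5 | 13 | 14 | 15 | 16 | 17 | 18 | 19 | 20 | Rest | Sum |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $10^3B_{\pi\pi\pi\pi}$, $R_1$ | −99 | −31 | 98 | 60 | −139 | −146 | 11 | 3 | 3 | 0 | −240 |
| $R_2$ | −84 | 5 | 54 | 12 | −103 | −83 | −1 | 1 | −9 | 0 | −208 |
| $R_3$ | −62 | 33 | 18 | −33 | −54 | −12 | −14 | 0 | −17 | 0 | −141 |
| $R_4$ | −36 | 42 | 9 | −42 | −21 | 22 | −13 | 0 | −17 | 0 | −56 |
| $10^2B_{\tau\tau\pi\pi}$, $R_1$ | −4 | 10 | 125 | −93 | −221 | 175 | −118 | 16 | −6 | −5 | −121 |
| $R_2$ | −2 | 8 | 79 | −84 | −171 | 131 | −105 | 8 | −6 | −5 | −147 |
| $R_3$ | −1 | 6 | 34 | −66 | −101 | 64 | −73 | 2 | −5 | −6 | −146 |
| $R_4$ | 1 | 5 | 18 | −38 | −45 | 23 | −35 | 1 | −4 | −5 | −79 |

If $\varphi_{\tau\tau}\ge-\mu_1$ and $\varphi_{\pi\pi}\ge-\mu_2$ on a rectangle with sides $d_\tau$ and $d_\pi$, then $\varphi$ exceeds its bilinear interpolant by at most $(\mu_1d_\tau^2+\mu_2d_\pi^2)/8$. On $R_1,\dots,R_4$, the resulting allowances are:

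- for $B_{\pi\pi}$: 0.0025, 0.0051, 0.0118, and 0.0107;
- for $\pm B_{\tau\pi}$: 0.009, 0.017, 0.038, and 0.033;
- for $B_{\tau\tau}$: 0.03, 0.05, 0.10, and 0.08.

It follows that $B_{\tau\tau}\le-7$ in $\Omega$, and that:

| $p$ | 0–0.2 | 0.2–0.5 | 0.5–0.75 | 0.75–1 | 1–1.53 |
|---|---|---|---|---|---|
| $B_{\tau\pi}$ | 0.27–0.37 | 0.22–0.36 | 0.18–0.34 | 0.16–0.32 | 0.13–0.28 |
| $B_{\pi\pi}\le$ | 0.020 | 0.025 | 0.030 | 0.029 | 0.022 |

For the two halves of $R_3$, the interpolant is evaluated only on $0.92\le\tau\le1.02$ and $0.885\le\tau\le0.993$, which contain the corresponding parts of $\Omega$.

### Cells

**Table VII.** Values of $(\tau,m,\chi)$ at the cell corners. An asterisk means that $\tau$ is replaced by its value at 200 K.

| $p$ | $L=-0.02$ | $L=0.03$ | $L=0.1623$ |
|---|---|---|---|
| 0 | 0.9933, 0.395, 1 | 1.0100, 0.445, 1 | 1.0536, 0.577, 1.000 |
| 0.2 | 0.9776, 0.441, 1.116 | 0.9950, 0.497, 1.116 | 1.0401, 0.634, 0.806 |
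| 0.5 | 0.9497, 0.534, 1.352 | 0.9683, 0.600, 1.156 | 1.0163, 0.706, 0.579 |
| 0.75 | 0.9210, 0.634, 1.051 | 0.9411, 0.678, 0.762 | 0.9924, 0.754, 0.445 |
| 1 | 0.8857, 0.707, 0.676 | 0.9077, 0.737, 0.538 | 0.9634, 0.794, 0.346 |
| 1.2 | | 0.8764\*, 0.775, 0.421 | 0.9354, 0.820, 0.286 |
| 1.53 | | | 0.8764\*, 0.856, 0.213 |

In the first cold cell, these corners give

$$0.9776\le\tau\le1.0101,\quad2.851\le L_\tau\le2.998,\quad0.211\le L_p\le0.2386,$$

$$0.0698\le\ell\le0.0779,\quad0.251\le x\le0.303,\quad 0.251\le X\le0.496 .$$

Equation (11) yields

$$A\ge7-0.496(5.996+2.210)>2.9,\qquad C\ge-0.020-0.0391,\qquad0.263\le D\le0.458 .$$

Also $K\ge0.4888\times0.4168^2>0.084$ and $5.7\le\nu\le7.2$. The least favorable pair in Table II is $\nu=7.2$, $D=0.26$, for which $\Delta=0.174-0.119>0.05$. The other rows follow in the same way.

### Values at zero pressure

Table III uses the interpolations

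$$\begin{aligned}B_\pi&\simeq0.9515+0.3422t-0.2765t^2+0.2t^3,\\B_{\tau\tau}&\simeq-7.181+1.509t+6.75t^2,\\B_{\pi\pi}&\simeq0.0123-0.1827t+0.227t^2 .\end{aligned}$$

They play no part in the stability proof. Inserted in the guideline, they reproduce its published verification values of $\rho$, $\alpha_P$, $\kappa_T$, and $c_P$ at 235.15 K to better than 0.1%.

## References

1. P. H. Poole, F. Sciortino, U. Essmann, and H. E. Stanley, Nature **360**, 324 (1992).
2. V. Holten, J. V. Sengers, and M. A. Anisimov, J. Phys. Chem. Ref. Data **43**, 043101 (2014); arXiv:1403.6777.
3. IAPWS G12-15, *Guideline on Thermodynamic Properties of Supercooled Water* (2015).
4. K. H. Kim *et al.*, Science **358**, 1589 (2017).
5. H. Pathak *et al.*, Proc. Natl. Acad. Sci. U.S.A. **118**, e2018379118 (2021).
6. S. You *et al.*, Science **391**, 1387 (2026).
7. F. Caupin and M. A. Anisimov, J. Chem. Phys. **151**, 034503 (2019).
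8. M. Duška, J. Chem. Phys. **152**, 174501 (2020).
9. R. Shi and H. Tanaka, Proc. Natl. Acad. Sci. U.S.A. **117**, 26591 (2020).
10. O. Mishima and T. Sumita, J. Phys. Chem. B **127**, 1414 (2023).
11. J. Troncoso and C. A. Cerdeiriña, arXiv:2605.24105 (2026).
12. D. E. Hare and C. M. Sorensen, J. Chem. Phys. **87**, 4840 (1987).
13. C. A. Angell, M. Oguni, and W. J. Sichina, J. Phys. Chem. **86**, 998 (1982); D. G. Archer and R. W. Carter, J. Phys. Chem. B **104**, 8563 (2000).
14. O. Mishima, J. Chem. Phys. **133**, 144503 (2010).
15. F. Caupin *et al.*, Science **360**, eaat1634 (2018).
16. F. Pabst and A. Hassanali, arXiv:2609.26442 (2026).
17. C. E. Bertrand and M. A. Anisimov, J. Phys. Chem. B **115**, 14099 (2011); V. Holten and M. A. Anisimov, Sci. Rep. **2**, 713 (2012).
18. V. Holten, C. E. Bertrand, M. A. Anisimov, and J. V. Sengers, J. Chem. Phys. **136**, 094507 (2012).
19. F. Sciortino, Y. Zhai, S. L. Bore, and F. Paesani, Nat. Phys. **21**, 480 (2025).
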